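# Asymptotic integrability and its breakdown in disordered Tavis-Cummings models with any number of excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Tavis-Cummings model describes $N$ two-level emitters that exchange excitations with one cavity mode. For equal emitter energies and disordered couplings it is exactly solvable with up to two excitations, and it has been conjectured to be integrable in general. Here we treat any fixed number $M$ of excitations at large $N$, for detunings at which the polariton bands do not overlap. We prove that every band with unequal numbers of upper and lower polaritons is unitarily equivalent to a Richardson-Gaudin integrable Hamiltonian, up to an error $O(N^{-4})$ in operator norm. For the single-polariton bands, which contain almost all bright states, we give the Bethe equations and the leading integrability-breaking term in closed form, and show that the mean error per level is $O(N^{-6})$. This term scatters pairs of dark excitations diffractively. It follows that for every $M\geq3$ there is a band on which all conserved charges built from collective operators are functions of the Hamiltonian, to all orders in $1/N$. The Richardson-Gaudin charges thus survive for times of order $N^4$, but cannot be completed to exact collective conservation laws.

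## I. Introduction

Emitters in a cavity rarely couple to the light with equal strength, since the field amplitude varies from one position to the next. This inhomogeneity removes the permutation symmetry that makes the Tavis-Cummings model [1] easy to solve. For $N$ spin-$1/2$ emitters with a common bare energy, the Hamiltonian in the rotating frame is

$$
H=\Delta\,a^\dagger a+G^+a+G^-a^\dagger,\qquad G^\pm=\sum_{j=1}^N g_jS_j^\pm,\qquad g_j=\frac{\gamma_j}{\sqrt N}. \tag{1}
$$

It conserves the number $M$ of photons plus flipped spins.

The opposite case of equal couplings and disordered energies is integrable for all $M$ [2,3]. For disordered couplings, the related XX central spin model is integrable with a central spin $1/2$ [4] or $1$ [5], which led Tang *et al.* to conjecture that the model (1) is integrable as well [5]. Wierzchucka, Piazza and Claeys solved the sector $M=2$, constructed its conserved charges, and left the sectors $M\geq3$ open [6].

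Other work on these sectors has counted their dark states [7] and organized their spectrum into polariton multiplets [8,9]. The leading effect of inhomogeneity on dark modes has been studied for nuclear spin memories [10]. Approximately conserved charges have been found numerically in central spin models [11], and constructed for weak perturbations of spin chains [12].

Here we determine how far integrability extends for arbitrary fixed $M$. The coupling disorder broadens the polariton levels into bands of width $O(1/N)$. We show that Richardson-Gaudin integrability persists through third order in $1/N$, and that it is broken at fourth order as soon as $M\geq3$. We use the charges of Refs. [5,6], the direct rotation of degenerate perturbation theory [13], and the familiar principle that diffraction obstructs the Bethe ansatz [14].

Sec. II introduces the bands and the power counting. Sec. III solves the single-polariton bands and computes the error, and Sec. IV extends the solution to several polaritons. Sec. V derives relaxation times and proves that they cannot be improved. Sec. VI concludes.

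## II. Collective operators and polariton bands

We fix $M$ and $\Delta$, write $\varepsilon=1/N$, and take $N$ large. The $\gamma_j$ are real and uniformly bounded, their squares are distinct, and their mean square stays away from zero. No estimate depends on the distances between couplings. With $x_j=g_j^2$, define

$$
G_m^\pm=\sum_jg_jx_j^mS_j^\pm,\qquad X_m=\sum_jx_j^m\left(S_j^z+\tfrac12\right),\qquad \mu_m=\sum_jx_j^m,
$$

and abbreviate $X=X_1$, $\mu=\mu_1$. The nonzero commutators are

$$
[G_m^-,G_l^+]=\mu_{m+l+1}-2X_{m+l+1},\qquad [X_m,G_l^\pm]=\pm G^\pm_{m+l}. \tag{2}
$$

### Weights

On states with a bounded number of excitations, $G_m^\pm$ and $X_m$ have norm $O(\varepsilon^m)$, while $\mu_m=O(\varepsilon^{m-1})$. A *word* is a product of the operators $a,a^\dagger,G_m^\pm,X_m$, and its *weight* is the sum of the subscripts.

We write $\mathcal O_r$ for an $N$-dependent operator with the following property. For every $s$ it equals, up to $O(\varepsilon^s)$ in norm, a real combination of an $N$-independent finite set of words, where a word of weight $w$ has a coefficient $O(\varepsilon^{\max(r-w,0)})$. We say that such an operator has weight $r$. Then $\|\mathcal O_r\|=O(\varepsilon^r)$ and $\mathcal O_r\mathcal O_s=\mathcal O_{r+s}$. By Eq. (2), reordering a word preserves this property.

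### Dark states

Let $\mathcal D_k$ be the space of states with no photons and $k$ flipped spins that are annihilated by $G^-$. Let $P$ project on the dark states, and write $\langle O\rangle=POP$ for the compression of an operator to $\mathcal D_k$. Appendix A shows that $d_k=\dim\mathcal D_k=\binom Nk-\binom N{k-1}$ and that $P$ has weight zero. Products of compressions are therefore again compressions, and their weights add.

Normal order each word, with raising operators on the left and lowering operators on the right. Words containing $a,a^\dagger$ or $G^\pm$ then compress to zero. Up to $\mathcal O_4$, every Hermitian compression is thus a combination of the compressions of ten operators,

$$
1;\qquad X;\qquad X^2,\ X_2,\ W;\qquad X^3,\ XX_2,\ X_3,\ G_1^+XG_1^-,\ W_2, \tag{3}
$$

where $W=G_1^+G_1^-$ and $W_2=G_1^+G_2^-+G_2^+G_1^-$.

### Polaritons

To leading order $G^-/\sqrt\mu$ is a boson. It hybridizes with the photon into two polaritons with energies

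$$
\omega_\pm=\Delta/2\pm\Omega,\qquad \Omega=\sqrt{\Delta^2/4+\mu}.
$$

We assume throughout that the numbers $E_0=p_+\omega_++p_-\omega_-$ with $p_++p_-\leq M$ are separated by an $N$-independent gap. This excludes only finitely many values of $\Delta/\sqrt\mu$, among them $\Delta=0$.

The spectrum then splits into bands labelled by $(p_+,p_-)$. A band has $k=M-p_+-p_-$ dark excitations and contains $d_k$ levels. As shown in Appendix A, an isometry of weight zero identifies it with $\mathcal D_k$, where the Hamiltonian becomes

$$
H_{\rm eff}=\text{const}-\frac{p_+-p_-}{\Omega}\langle X\rangle+\mathcal O_2. \tag{4}
$$

The band $(0,0)$ is exactly dark and has zero energy. Since $d_k\sim N^k/k!$, the bands $(1,0)$ and $(0,1)$ contain all but a fraction $O(1/N)$ of the other states.

## III. Single-polariton bands

### Richardson-Gaudin charges

We recall the following facts from Secs. 3 and 4 of Ref. [5], whose parameter $\alpha$ is our $\kappa+1$. For each $\kappa$ the operators

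$$
Q_j(\kappa)=(\kappa+1)S_j^z+\sum_{l\neq j}\frac{g_jg_l(S_j^+S_l^-+S_j^-S_l^+)+2x_lS_j^zS_l^z}{x_j-x_l}
$$

commute with each other, and $G^+Q_j(-2)=Q_j(0)G^+$. Their Bethe eigenstates are $\prod_{a=1}^k\big(\sum_jg_jS_j^+/(x_j-v_a)\big)|\emptyset\rangle$, where $|\emptyset\rangle$ is the fully polarized state and

$$
\sum_j\frac{x_j}{x_j-v_a}-\sum_{b\neq a}\frac{2v_b}{v_b-v_a}=-\kappa. \tag{5}
$$

Let $C_m(\kappa)$ be the moment $\sum_jx_j^{m+1}Q_j(\kappa)$ minus its value on $|\emptyset\rangle$. Symmetrizing in $j$ and $l$ gives an operator of weight $m$,

$$
C_m(\kappa)=\sum_{i=0}^mG_i^+G^-_{m-i}+\sum_{i=1}^m(X_i-\mu_i)X_{m+1-i}+(\kappa-m)X_{m+1}. \tag{6}
$$

In particular $C_0=G^+G^-+\kappa X$. The eigenvalue $c_m$ on a Bethe state is obtained by dropping the first sum and replacing $X_i$ by $\sum_av_a^i$. Our proofs use only the commuting operators and do not need completeness of the Bethe states.

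### Bethe equations

Let $H_{\rm tr}$ be $H$ restricted to states with at most two photons. The construction of Refs. [5,6] applies to this three-level ladder for every $M$. In blocks of photon number $0,1,2$, the charges of Ref. [6] are

$$
\mathcal Q_j=\begin{pmatrix}-\frac23\Delta\, Q_j(0)&G^+Q_j(-\frac23)&0\\ Q_j(-\frac23)G^-&\frac13\Delta\, Q_j(2)&\sqrt2\,Q_j(-\frac23)G^+\\0&\sqrt2\,G^-Q_j(-\frac23)&\frac43\Delta\, Q_j(-2)\end{pmatrix}.
$$

The off-diagonal blocks of $[H_{\rm tr},\mathcal Q_j]$ vanish because $G^+Q_j(-2)=Q_j(0)G^+$. The central block vanishes because $G^-G^++2G^+G^-=3C_0(-\frac23)+\mu$, and the other two vanish identically.

For an eigenstate $\psi$ of $H_{\rm tr}$ with energy $E$, the one-photon component satisfies

$$
(\mathcal Q_j\psi)_1=\left(E-\tfrac23\Delta\right)Q_j(\kappa(E))\,\psi_1,\qquad \kappa(E)=\frac{4\Delta-2E}{3E-2\Delta}. \tag{7}
$$

Eliminating the other components gives $C_0(\kappa)\psi_1=\frac\kappa2[\mu-E(E-\Delta)]\psi_1$ at $\kappa=\kappa(E)$. For a Bethe state with $k=M-1$ roots, the equations to solve are thus

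$$
\sum_j\frac{x_j}{x_j-v_a}-\sum_{b\neq a}\frac{2v_b}{v_b-v_a}=\frac{2E-4\Delta}{3E-2\Delta},\qquad E(E-\Delta)=\mu-2\sum_av_a. \tag{8}
$$

For $M=2$ we have $H_{\rm tr}=H$, and Eq. (8) is the secular equation of Ref. [6].

### Accuracy of the solution

Now let $M\geq3$ and $\omega=\omega_\pm$. The cavity coupling is not small, but the truncation is nevertheless very accurate. Both $H$ and $H_{\rm tr}$ have an isolated band of $d_k$ levels near $\omega$. We claim that these bands can be identified with $\mathcal D_k$ so that the two Hamiltonians, $H_{\rm eff}$ and $K$, obey

$$
H_{\rm eff}=K+\lambda V+O(N^{-5}),\qquad V=\big\langle(G_1^+)^2(G_1^-)^2\big\rangle=\mathcal O_4, \tag{9}
$$

$$
\lambda=-\frac{12\,\omega\,(5\omega-6\Delta)^2}{\mu^4\Delta\,(2\omega-\Delta)(3\omega-2\Delta)^3(4\omega-3\Delta)}. \tag{10}
$$

The denominator stays away from zero. With $\sigma^2=\mu_3-\mu_2^2/\mu=O(N^{-2})$, the ordered levels satisfy

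$$
\max_i|E_i-E_i^{\rm tr}|=O(N^{-4}),\qquad \frac1{d_k}\sum_i|E_i-E_i^{\rm tr}|=O(N^{-6}), \tag{11}
$$

$$
\frac1{d_k}\sum_i(E_i-E_i^{\rm tr})=\frac{2k(k-1)\lambda\sigma^4}{N^2}+O(N^{-7}). \tag{12}
$$

The order $N^{-6}$ is therefore attained whenever $\lambda$ and $N^2\sigma^2$ stay away from zero. For comparison, $d_k$ levels in a window of order $1/N$ have a mean spacing of order $N^{-M}$. The mean error lies below this spacing for $M\leq5$.

*Isolation of the band.* To leading order, $H_{\rm tr}$ acts on $p\geq2$ polaritons as a tridiagonal matrix with diagonal $(0,\Delta,2\Delta)$ and squared off-diagonal entries $p\mu$ and $2(p-1)\mu$. Using $\omega(\omega-\Delta)=\mu$, its characteristic polynomial at $\omega$ is

$$
-(p-1)\mu(3\omega-2\Delta). \tag{13}
$$

This is nonzero since $|3\omega-2\Delta|\geq2\Omega$, so the band of $H_{\rm tr}$ near $\omega$ is isolated.

Let $\Psi$ be the isometry from $\mathcal D_k$ onto this band, constructed as in Appendix A, and set $K=\Psi^\dagger H_{\rm tr}\Psi=\omega+\mathcal O_1$. The components $\Psi_n$ with $n$ photons include $\Psi_1=\sqrt Z\,P+\mathcal O_1$, where $Z=\omega/(2\omega-\Delta)$.

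*Coupling to three photons.* The truncation neglects only $T=H\Psi-\Psi K=\sqrt3\,|3\rangle\otimes G^-\Psi_2$. In Appendix B we derive

$$
T=t\,|3\rangle\otimes(G_1^-)^2P+O(\varepsilon^3),\qquad t=\frac{2\sqrt{6Z}\,(5\omega-6\Delta)}{\mu^2(3\omega-2\Delta)^2}. \tag{14}
$$

Let $\Pi$ project on the band of $H$, and set $R=(\omega-H)^{-1}(1-\Pi)$ and $\Xi=(1-\Pi)\Psi$. The definition of $T$ gives

$$
\Xi=-RT-R\,\Xi\,(K-\omega).
$$

Hence $\Xi=-RT+O(\varepsilon\|T\|)$, in both the operator and the Hilbert-Schmidt norm. With $S=(1-\Xi^\dagger\Xi)^{1/2}$, the map $\Pi\Psi S^{-1}$ is an isometry onto the band of $H$. Since $\Psi^\dagger T=0$, it transforms $H$ into

$$
H_{\rm eff}=SKS^{-1}-S^{-1}\Xi^\dagger TS^{-1}=K+T^\dagger RT+O(\varepsilon^5).
$$

The range of $(G_1^-)^2P$ is dark. To leading order we therefore need only the three-photon entry of the resolvent of the $4\times4$ matrix with $p=3$. Its cofactor is Eq. (13) at $p=3$. Its determinant is $\prod_{i=0}^3[\omega-i\omega_+-(3-i)\omega_-]=4\Delta\mu(4\omega-3\Delta)$. The entry is thus $-(3\omega-2\Delta)/[2\Delta(4\omega-3\Delta)]$, and multiplying by $t^2$ proves Eqs. (9) and (10).

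*Energy levels.* Both $T$ and its leading term have rank at most $\rho=\binom N{k-2}$. The error in Eq. (9) therefore has trace norm $O(\varepsilon^5\rho)$, and $V$ has trace norm $O(\varepsilon^4\rho)$. Since $\rho/d_k=k(k-1)\varepsilon^2+O(\varepsilon^3)$, Eq. (11) follows from the inequalities of Weyl and Lidskii [15]. Eq. (12) follows from $\operatorname{tr}V=2\sigma^4\rho+O(\varepsilon^5\rho)$, proved in Appendix B.

### Conservation laws

The operators $\Psi^\dagger\mathcal Q_j\Psi\,(K-\frac23\Delta)^{-1}$ commute with $K$. They also commute with each other, by Eq. (7) and the injectivity of $\Psi_1$. Let $I_m$ be their moments, with the same subtraction as in $C_m$ evaluated at $\kappa(K)$. Then $\Psi_1I_m=C_m(0)\Psi_1+X_{m+1}\Psi_1\kappa(K)$, and applying $P$ gives

$$
[K,I_m]=0,\qquad I_m=\langle C_m(0)\rangle+\mathcal O_{m+1}. \tag{15}
$$

## IV. Bands with several polaritons

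For higher bands no truncation of the photon number is available. We instead renormalize the Richardson-Gaudin model by setting

$$
x_j\to x_j+\eta x_j^3,\qquad \kappa=\kappa_0+\kappa_1c_1, \tag{16}
$$

where $c_1$ is the eigenvalue of $C_1(\kappa)$ itself. Appendix C shows that this self-consistent prescription defines commuting Hermitian operators $\hat Q_j$ and $\hat C_m$. Their Bethe equations are Eq. (5) with the replacements (16). On states with $k$ flipped spins, $\hat C_0=G^+G^-+\mathcal O_1$ has a lowest band of $d_k$ levels, which all these operators preserve.

Our result is that **for every band with $p_+\neq p_-$** there are bounded real numbers $\kappa_0,\kappa_1,\eta,f_0,\dots,f_6$ such that $H$ on this band is unitarily equivalent to

$$
f_0+f_1\hat C_1+f_2\hat C_1^2+f_3\hat C_2+f_4\hat C_1^3+f_5\hat C_1\hat C_2+f_6\hat C_3+O(N^{-4}) \tag{17}
$$

on the lowest band of $\hat C_0$. The proof shows that these ten numbers control the ten operators in Eq. (3), and it determines them by linear equations.

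*Variation of the charges.* Suppose $U=P+\mathcal O_1$ identifies $\mathcal D_k$ with the lowest band of $\hat C_0$, and let $\Gamma_m=U^\dagger\hat C_mU$. Consider a change of parameters with $\delta\hat C_m=\mathcal O_{m+r}$ for all $m\geq0$, where $r\geq1$. The band projector changes by $\mathcal O_r$, say to $\Pi'$. We take $\Pi'U(U^\dagger\Pi'U)^{-1/2}$ as the new isometry.

The new isometry differs from $U$ by $\mathcal O_r$ outside the old band and by $\mathcal O_{2r}$ inside it. Since the old $\hat C_m$ preserves the old band, the rotation changes it only by $\mathcal O_{m+2r}$. Hence

$$
\delta\Gamma_m=\langle\delta\hat C_m\rangle+\mathcal O_{m+r+1}. \tag{18}
$$

We start from $\kappa_0=\kappa_1=\eta=0$, where $U=P$. With $\xi_m=\langle X_m\rangle$ and $\xi=\xi_1$, Eq. (6) gives

$$
\Gamma_1=-\mu\xi+\mathcal O_2,\qquad \Gamma_2=\langle W\rangle-\mu\xi_2-\mu_2\xi+\mathcal O_3,
$$

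$$
\Gamma_3=\langle W_2\rangle-\mu\xi_3-\mu_2\xi_2-\mu_3\xi+\mathcal O_4.
$$

By Eq. (18), these forms hold for all bounded parameters.

*First order.* By Eq. (4), $H_{\rm eff}=f_0+f_1\Gamma_1+\mathcal O_2$ with $f_1=(p_+-p_-)/(\mu\Omega)$. This coefficient stays away from zero because $p_+\neq p_-$.

*Second order.* By Appendix A, Hermitian compressions of weight two are spanned modulo $\mathcal O_3$ by $\varepsilon^2,\varepsilon\xi,\xi^2,\xi_2,\langle W\rangle$. Equivalently, they are spanned by

$$
\varepsilon^2,\quad\varepsilon\Gamma_1,\quad\Gamma_1^2,\quad\Gamma_2,\quad\xi_2. \tag{19}
$$

Here and below, spanning is meant with bounded coefficients. The first four operators are absorbed into $f_0,\dots,f_3$. Switching on $\kappa_0$ gives $\delta\Gamma_1=\kappa_0\xi_2+\mathcal O_3$, which absorbs the fifth because $f_1\neq0$. The remainder is $\mathcal O_3$.

*Third order.* Modulo $\mathcal O_4$, Hermitian compressions of weight three are spanned by $\varepsilon$ times the operators (19), together with

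$$
\xi^3,\quad\{\xi,\xi_2\},\quad\{\xi,\langle W\rangle\},\quad\xi_3,\quad\langle W_2\rangle. \tag{20}
$$

We now shift $\kappa_0$ by $\varepsilon\theta$ and switch on $\kappa_1$ and $\eta$. This is a variation with $r=2$, so it changes the polynomial (17) by $f_1\delta\Gamma_1+\mathcal O_4$. From Eq. (18) and Appendix C,

$$
\delta\Gamma_1=\varepsilon\theta\,\xi_2-\tfrac12\kappa_1\mu\{\xi,\xi_2\}+\eta\left(\tfrac12\langle W_2\rangle-\mu\xi_3-\mu_3\xi\right)+\mathcal O_4. \tag{21}
$$

Modulo $\varepsilon$ times the operators (19) and $\mathcal O_4$, we also have

$$
\Gamma_1^3\simeq-\mu^3\xi^3,\qquad \Gamma_1\Gamma_2\simeq-\tfrac\mu2\{\xi,\langle W\rangle\}+\tfrac{\mu^2}2\{\xi,\xi_2\},\qquad \Gamma_3\simeq\langle W_2\rangle-\mu\xi_3.
$$

The parameter $f_4$ controls $\xi^3$. The pair $(f_5,\kappa_1)$ controls the two anticommutators. The pair $(f_6,\eta)$ controls $\xi_3$ and $\langle W_2\rangle$, since $\langle W_2\rangle$ enters with the different coefficients $1$ and $\frac12$. What remains is $\varepsilon$ times the operators (19), and is absorbed into $f_0,\dots,f_3$ and $\theta$. This proves Eq. (17).

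## V. Relaxation times and the breakdown of integrability

Eqs. (9) and (17) provide $N$ commuting Hermitian charges on every band with $p_+\neq p_-$. Any function $Q$ of these charges obeys $\|[H,Q]\|=O(N^{-4})\|Q\|$ on the band, and hence

$$
\|Q(\tau)-Q(0)\|\leq \text{const}\cdot\frac{|\tau|}{N^4}\,\|Q\|. \tag{22}
$$

These charges are conserved for times of order $N^4$. For comparison, the bound of Ref. [6] on permutation operators holds up to times of order $\sqrt N$.

We now show that the exponent is optimal. A class of admissible charges must be specified, since spectral projectors are always conserved. Let $b_m^\pm=N^mG_m^\pm$ and $Y_m=N^mX_m$. We call an operator *collective* if, for every $s$, it equals up to $O(N^{-s})$ a combination with bounded coefficients of an $N$-independent finite set of monomials in $a,a^\dagger,b_m^\pm,Y_m$. The coefficients may depend arbitrarily on $N$, $M$, $\Delta$ and the couplings. Every $N^r\mathcal O_r$ is collective, including the rescaled moments $N^mI_m$ of the Richardson-Gaudin charges.

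Let $M\geq3$, and assume that the empirical distribution of the $\gamma_j^2$ converges to a measure $\nu$ with infinite support. This holds almost surely for independent couplings drawn from a bounded continuous distribution. Choose a single-polariton band on which $\lambda$ has a nonzero limit. One exists because $5\omega=6\Delta$ cannot hold for both $\omega_+$ and $\omega_-$. Write $h=N(H-\omega)$, and compress all operators to this band. Then every collective $Q$ has the following two properties.

**(a)** If $\|[H,Q]\|=o(N^{-4})$, then $\|Q-f_N(h)\|\to0$ for some polynomials $f_N$ of bounded degree.

**(b)** If $[H,Q]=0$, then for every $s$ there are polynomials $f_N$ of bounded degree with $\|Q-f_N(h)\|=O(N^{-s})$.

The integrable operator $K$ has $k=M-1$ independent collective charges, so $H$ retains only one of them, the energy. In particular, no collective correction to $N^2I_2$ can improve the order $N^{-4}$ of its commutator with $H$.

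*Large-$N$ limit.* On $\mathcal D_k$, a collective operator expands in the basis

$$
\big\langle b^+_{i_1}\cdots b^+_{i_l}\,f(Y)\,b^-_{j_1}\cdots b^-_{j_l}\big\rangle,\qquad 0\leq l\leq k, \tag{23}
$$

where all indices are positive and $f$ is a monomial in $Y_1,\dots,Y_{k-l}$. Appendix D establishes three facts.

1. The $l=0$ part of a product is the product of the $l=0$ parts.
2. When the coefficients converge, the operator has a limit acting on $k$ bosons with a real coordinate $v$. Limits respect products, and an operator whose norm tends to zero has zero limit. A limit is uniquely described by polynomial amplitudes $O_l(v',v;w)$ for moving $l$ bosons from $v$ to $v'$ while the others stay at $w$. The amplitude $O_0$ is the $l=0$ part with $Y_m$ replaced by the $m$th power sum. The operator $N\langle X\rangle$ becomes multiplication by the sum $\Sigma$ of all coordinates.
3. The operators (23) have linearly independent limits. On any fixed finite set of them, the norm of a combination is thus comparable to its largest coefficient.

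By Eq. (4), $h$ and $N(K-\omega)$ tend to $c\Sigma+\text{const}$ with $c\neq0$. The commutator with $\Sigma$ multiplies $O_l$ by $\sum v'-\sum v$, so it is injective on operators without an $l=0$ part.

*Proof of (a).* By Eqs. (6) and (15), the $l=0$ part of $N^mI_m$ is $-\mu Y_m$, plus a linear combination of $Y_1,\dots,Y_{m-1}$, plus $O(\varepsilon)$. Using fact 1 and iterating in powers of $\varepsilon$, we find a polynomial $F_N$ in $NI_1,\dots,N^kI_k$ such that the $l=0$ part of $Q'=Q-F_N$ is $O(\varepsilon^5)$. Its degree and coefficients are bounded.

Since $[K,F_N]=0$, Eq. (9) and the hypothesis give $[K,Q']=O(\varepsilon^4)$. Injectivity of the commutator with $\Sigma$, together with fact 3, gives

$$
\|[NK,Q']\|\geq\text{const}\cdot\|Q'\|-O(\varepsilon^5).
$$

Therefore $Q'=O(\varepsilon^3)$. Pass to a subsequence on which $N^3Q'\to Q''$ and $Q\to F$. The limit $F$ has only an $l=0$ amplitude, so it is multiplication by a symmetric polynomial. Eq. (9) gives

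$$
N^4[H_{\rm eff},Q]=[NK,N^3Q']+\lambda[N^4V,Q]+O(\varepsilon),
$$

and the left side tends to zero.

The limit of $N^4V$ has a single amplitude, a nonzero constant at $l=2$. Taking the $l=2$ amplitude of the limiting equation gives, for some constant $\lambda'\neq0$, the polynomial identity

$$
c\,(v_1'+v_2'-v_1-v_2)\,Q_2''(v',v;w)=\lambda'\left[F(v_1',v_2',w)-F(v_1,v_2,w)\right]. \tag{24}
$$

The left side vanishes whenever $v_1+v_2=v_1'+v_2'$. Thus $F$ depends on $v_1,v_2$ only through their sum, and by symmetry it is a polynomial in $\Sigma$. Every subsequence has a further subsequence of this kind, so (a) follows from fact 3.

*Proof of (b).* The $l=0$ part of $h$ is $cY_1+\text{const}+o(1)$, with corrections to its linear part of order $\varepsilon$. By the same iteration, choose $f_N$ so that the $l=0$ part of $Q'=Q-f_N(h)$ contains no pure powers of $Y_1$, including the constant, up to $O(\varepsilon^{s+1})$.

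Suppose that $\|Q'\|\geq\varepsilon^s$ along a subsequence. By fact 3, $Q'/\|Q'\|$ is collective and has a nonzero limit along a further subsequence. It is conserved, so by (a) this limit is a polynomial in $\Sigma$. But the limit contains no pure powers of $\Sigma$, a contradiction. This proves (b).

Eq. (24) also explains why two excitations are special. The obstruction is a collision in which two dark excitations change their rapidities at fixed total energy. A bright band contains two dark excitations only if $M\geq3$.

## VI. Conclusion and discussion

We studied the Tavis-Cummings model with disordered couplings in sectors with any fixed number of excitations. We have (i) extended the two-excitation Bethe solution to the single-polariton bands of every sector, with an explicit leading error, (ii) shown that all bands with $p_+\neq p_-$ are Richardson-Gaudin integrable up to $O(N^{-4})$, (iii) obtained commuting charges that are conserved for times of order $N^4$, and (iv) proved that this order is optimal for every $M\geq3$. Within the class of collective charges, the conjectured integrability therefore fails from three excitations onwards.

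Our constants depend on $M$, so a finite excitation density is not covered. Neither are detunings at which bands overlap, including $\Delta=0$. The bands with $p_+=p_->0$, which hold a fraction $O(1/N)$ of the bright states, have width $O(N^{-2})$ by Eq. (4), and we have not solved them. We also make no claim about quantum chaos. Eq. (11) shows that for $M\leq5$ the breaking of integrability moves typical levels by much less than their mean spacing, so small sectors may well look integrable in spectral data.

## Appendix A: Projectors and effective Hamiltonians

*Spectral projectors.* Suppose a Hermitian operator of weight zero has its spectrum within $O(\varepsilon)$ of finitely many separated points. A function analytic near these points agrees on the spectrum, up to $O(\varepsilon^s)$, with its Hermite interpolation polynomial of order $s$. Such functions of the operator, in particular its band projectors, have weight zero.

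The nonzero eigenvalues of $G^+G^-$ with $k$ flips are those of $G^-G^+=G^+G^-+\mu-2X$ with $k-1$ flips. By induction they lie within $O(\varepsilon)$ of $\mu,2\mu,\dots,k\mu$. So $P$ is a band projector of $G^+G^-+\mu a^\dagger a$ and has weight zero. Moreover $G^-G^+$ is invertible, so $G^-$ is surjective, which gives $d_k$.

*Bands.* Let $u_\pm^\dagger$ be the normalized combinations of $a^\dagger$ and $G^+/\sqrt\mu$ that diagonalize the matrix $\begin{pmatrix}\Delta&\sqrt\mu\\ \sqrt\mu&0\end{pmatrix}$, with positive coefficient of $a^\dagger$. Define on $\mathcal D_k$

$$
\phi=\frac{(u_+^\dagger)^{p_+}(u_-^\dagger)^{p_-}}{\sqrt{p_+!\,p_-!}}\,P .
$$

By Eq. (2), these maps are isometries with mutually orthogonal ranges up to $\mathcal O_1$, and $(H-E_0)\phi=\mathcal O_1$. Their ranks add up to $\sum_k(M-k+1)d_k=\sum_{l\leq M}\binom Nl$, the dimension of the sector. Hence exactly $d_k$ levels lie within $O(\varepsilon)$ of each $E_0$.

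With $\Pi$ the band projector, the required isometry is $\Pi\phi(\phi^\dagger\Pi\phi)^{-1/2}$. We have $(1-\Pi)\phi=(1-\Pi)(H-E_0)^{-1}(H-E_0)\phi=\mathcal O_1$, so $H_{\rm eff}-E_0=\phi^\dagger(H-E_0)\phi+\mathcal O_2$. Now

$$
G^-(G^+)^lP=l(G^+)^{l-1}(\mu-2X)P-l(l-1)G_1^+(G^+)^{l-2}P .
$$

After normal ordering, the last term contributes a constant plus $\mathcal O_2$. The first replaces $\mu$ by $\mu-2X$, so by the Hellmann-Feynman theorem it contributes $-2(\partial E_0/\partial\mu)\langle X\rangle+\mathcal O_2$. This is Eq. (4).

*Products.* Without photons, $1-P=G^+(G^-G^+)^{-1}G^-$. Thus

$$
\langle O\rangle\langle O'\rangle=\langle OO'\rangle-\big\langle[O,G^+](G^-G^+)^{-1}[G^-,O']\big\rangle .
$$

On dark states $(G^-G^+)^{-1}=1/\mu+\mathcal O_1$. It follows that

$$
\xi^2=\langle X^2\rangle-\langle W\rangle/\mu+\mathcal O_3,\qquad \{\xi,\xi_2\}=2\langle XX_2\rangle-\langle W_2\rangle/\mu+\mathcal O_4,
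$$

$$
\{\xi,\langle W\rangle\}=2\langle G_1^+XG_1^-\rangle+\langle W_2\rangle-2(\mu_2/\mu)\langle W\rangle+\mathcal O_4 .
$$

Similarly, $\xi^3-\langle X^3\rangle$ is a combination of $\langle G_1^+XG_1^-\rangle$, $\langle W_2\rangle$ and $\varepsilon\langle W\rangle$ up to $\mathcal O_4$. These relations are triangular, so the list (3) yields the spanning sets (19) and (20).

## Appendix B: Coupling to the three-photon states

The equation $H_{\rm tr}\Psi=\Psi K$ has components

$$
\Psi_0K=G^+\Psi_1,\quad \Psi_1(K-\Delta)=G^-\Psi_0+\sqrt2G^+\Psi_2,\quad \Psi_2(K-2\Delta)=\sqrt2G^-\Psi_1 .
$$

Set $\Phi=\Psi_2(3K-2\Delta)/\sqrt2$ and $D=\frac12[\mu-K(K-\Delta)]=O(\varepsilon)$. Multiplying the second equation by $K$ from the right and using the other two gives

$$
G^+\Phi=2(X\Psi_1-\Psi_1D),\qquad G^-\Psi_1=-\tfrac12\Phi\,\kappa(K).
$$

Apply $G^-$ to the first relation. Since $G^-G^+\geq\mu-O(\varepsilon)$, we find that $\Phi$ and $G^-\Psi_1$ are $O(\varepsilon)$, and then

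$$
(G^+G^-+\mu)\Phi=2G_1^-\Psi_1+O(\varepsilon^2). \tag{B1}
$$

Next apply $(G^-)^2$, using

$$
(G^-)^2G^+=(G^+G^-+2\mu-4X)G^--2G_1^-,\qquad (G^-)^2X=X(G^-)^2+2G_1^-G^-.
$$

This gives

$$
(G^+G^-+2\mu)G^-\Phi=2G_1^-\Phi\,[1-\kappa(K)]+O(\varepsilon\|G^-\Phi\|). \tag{B2}
$$

Hence $G^-\Phi=O(\varepsilon^2)$, and Eq. (B1) reduces to $\Phi=2\sqrt Z\,G_1^-P/\mu+O(\varepsilon^2)$. The leading term on the right of Eq. (B2) is then dark, so

$$
G^-\Phi=\frac{2\sqrt Z\,[1-\kappa(\omega)]}{\mu^2}(G_1^-)^2P+O(\varepsilon^3).
$$

With $1-\kappa(\omega)=(5\omega-6\Delta)/(3\omega-2\Delta)$, this is Eq. (14).

For the trace, let $\tilde G^\pm=G_1^\pm-(\mu_2/\mu)G^\pm$. Then $\operatorname{tr}V$ is the trace of $(\tilde G^-)^2P(\tilde G^+)^2$ over the $\rho$ states with $k-2$ flips. This operator has norm $O(\varepsilon^4)$.

The joint kernel of $G^-$ and $G_1^-$ has codimension $O(\varepsilon\rho)$ in that space. For a unit vector $\chi$ in the kernel, the relations $[G^-,\tilde G^+]=O(\varepsilon^2)$ and $[\tilde G^-,\tilde G^+]=\sigma^2+O(\varepsilon^3)$ give

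$$
(1-P)(\tilde G^+)^2\chi=O(\varepsilon^3),\qquad \|(\tilde G^+)^2\chi\|^2=2\sigma^4+O(\varepsilon^5).
$$

Thus $\operatorname{tr}V=2\sigma^4\rho+O(\varepsilon^5\rho)$.

## Appendix C: Self-consistent charges

In this Appendix, operators are built from the renormalized couplings. Let $L(\kappa)$ be any of the $Q_j(\kappa)$ or $C_m(\kappa)$, and let $\dot L$ be its derivative, which is independent of $\kappa$. Define

$$
B=(1-\kappa_1X_2)^{-1/2},\qquad \hat C_1=BC_1(\kappa_0)B,\qquad \hat L=B^{-1}\left[L(\kappa_0)B+\kappa_1\dot LB\hat C_1\right].
$$

The two definitions agree for $L=C_1$, since $\dot C_1=X_2$.

The operator $B$ maps the eigenspace of $\hat C_1$ with eigenvalue $c_1$ onto the kernel of $C_1(\kappa)-c_1$, where $\kappa=\kappa_0+\kappa_1c_1$. On that eigenspace $\hat L=B^{-1}L(\kappa)B$. Hence all $\hat L$ preserve the eigenspaces of $\hat C_1$ and commute with each other.

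They are Hermitian if $B^{-2}L(\kappa)$ is Hermitian on each of these kernels, that is, if $[X_2,L(\kappa)]$ has no matrix elements there. Differentiating $[C_1(\kappa),L(\kappa)]=0$ gives $[X_2,L(\kappa)]=-[C_1(\kappa),\dot L]$. This vanishes between states with the same eigenvalue of $C_1(\kappa)$, as required.

The parameters $\kappa_1$ and $\eta$ change $\hat C_m$ by $\mathcal O_{m+2}$. The leading change of $\hat C_1$ due to $\kappa_1$ is $\frac12\kappa_1\{X_2,C_1\}$. Since $C_1(0)$ commutes with $P$, it compresses to $-\frac12\kappa_1\mu\{\xi,\xi_2\}+\mathcal O_4$. The leading changes due to $\eta$ are

$$
\delta G_m^\pm=(m+\tfrac12)\eta\,G^\pm_{m+2},\qquad \delta X_m=m\eta X_{m+2},\qquad \delta\mu=\eta\mu_3 .
$$

Inserting these into $C_1=G^+G_1^-+G_1^+G^-+(X-\mu)X+(\kappa-1)X_2$ and compressing gives Eq. (21).

## Appendix D: Collective operators at large $N$

*Fact 1.* Normal ordering gives the form (23). On states with $k-l$ flips the $Y_m$ are power sums of $k-l$ numbers, so all of them are fixed polynomials in $Y_1,\dots,Y_{k-l}$. Among operators that conserve the excitation number, the normal-ordered words that start with a raising operator, and hence end with a lowering one, span a two-sided ideal. The polynomial approximations of $P$ equal $1$ modulo this ideal. The $l=0$ part is therefore multiplicative.

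*Fact 2.* With $y_j=\gamma_j^2$, Eq. (2) becomes

$$
[b_m^-,b_l^+]=\frac1N\sum_jy_j^{m+l+1}-2\varepsilon Y_{m+l+1},\qquad [Y_m,b_l^\pm]=\pm b_{m+l}^\pm .
$$

These relations determine all matrix elements between the bounded vectors $b^+_{i_1}\cdots b^+_{i_k}|\emptyset\rangle$. The matrix elements therefore converge to those of free bosons on $L^2(y\,d\nu)$, and this convergence respects products. In the limit, $b_m^+$ creates a boson with wave function $y^m$, the operator $Y_m$ is the second quantization of $y^m$, and $P$ forbids bosons in the constant function.

In the basis of orthonormal polynomials, $y$ is an infinite Jacobi matrix with nonzero off-diagonal entries, because $\nu$ has infinite support. Removing the constant function deletes its first row and column. What remains is again a Jacobi matrix, which we represent as multiplication by $v$ on polynomials in $v$.

For $m\geq1$ the function $y^m$ projects to a polynomial $\pi_m(v)$ of degree exactly $m-1$. The compression of multiplication by $y^m$ is $v^m$ plus a matrix with finitely many nonzero entries, which is an operator with a polynomial kernel. For $m=1$ there is no correction. Every limit is thus described by polynomial amplitudes $O_l(v',v;w)$, symmetric within each group of variables. The amplitude of $\langle(b_1^+)^2(b_1^-)^2\rangle$ is a nonzero constant, since $\pi_1$ is one.

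To prove uniqueness, let $l$ be the smallest index with $O_l\neq0$. Take matrix elements between states in which $l$ bosons occupy fixed basis polynomials, while the other $k-l$ occupy polynomials of large and widely separated degrees. Amplitudes with larger $l$ do not contribute, because polynomial kernels are finite matrices. For a suitable choice of the fixed polynomials, what remains is multiplication by a nonzero polynomial in $w$. A monomial of top degree gives this multiplication a nonzero matrix element at arbitrarily large degrees. So the operator is nonzero.

*Fact 3.* In a combination of the operators (23), consider the smallest $l$ that occurs. Each basis element with this $l$ contributes to $O_l$ the symmetrization of

$$
\pi_{i_1}(v_1')\cdots\pi_{i_l}(v_l')\;f(w)\;\pi_{j_1}(v_1)\cdots\pi_{j_l}(v_l).
$$

These polynomials are linearly independent, since the $\pi_m$ have distinct degrees and the first $k-l$ power sums of $w$ are algebraically independent. The limits are therefore independent. Comparability of norms and coefficients at large $N$ follows by compactness of the unit sphere of coefficients.
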